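\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title[Dimension-Free Large Deviations for Weighted Sums]{Dimension-Free Large Deviations for Weighted Sums of Stretched Exponential Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sums $\sum_j X_jv_j$ of i.i.d.\ real random variables whose weights $v_j$ are arbitrary vectors in an arbitrary normed space. If all moments of $X_j$ are finite, we bound the logarithmic probability of any Borel set from both sides, up to factors $1\pm\eps$ and with constants that depend neither on the space nor on the weights. For stretched exponential tails it follows that the weak law of large numbers alone implies the large deviation bounds, with an explicit rate made of a Gaussian part and a jump part. This extends a theorem of Gantert, Ramanan and Rembart on non-negative scalar weights of order $1/n$, and identifies exactly the weights for which their one-jump formula holds. In the jump regime we also find the rate for deviations of the norm on the scale of its mean. The examples concern projections onto subspaces of growing dimension and the $L^1$ error in kernel regression.
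\end{abstract}

\maketitle

\section{Introduction}

Let $\{X_j\}_{j\in\mathbb N}$ be independent copies of a real random variable $X$ with law $\nu$. We assume throughout that
\begin{equation}\label{mom}
\E X=0,\qquad \sigma^2:=\E X^2>0,\qquad \E|X|^p<\infty\quad\text{for all }p\ge1,
\end{equation}
and write $h(u):=-\log\P(X\ge u)$. If $X$ has an exponential moment, the event $X_1+\dots+X_n\ge nx$ requires the cooperation of many summands, and its probability is exponentially small in $n$. If instead $h(u)\sim u^r$ with $0<r<1$, a single summand suffices, and the logarithm of the probability is asymptotic to $-(nx)^r$ \cite{Nag}. The first statement was extended to weighted sums by Kiesel and Stadtm\"uller \cite{KS}, and the second by Gantert, Ramanan and Rembart \cite{GRR}.

The applications in \cite{GRR} are one-dimensional random projections and kernel estimators at one point. A projection onto a subspace, or a kernel estimator viewed as a function, is a sum
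\begin{equation}\label{sum}
S=\sum_{j=1}^nX_jv_j
\end{equation}
with weights $v_j$ in a normed space $F$ of large or infinite dimension. The speed of the large deviations is then often far smaller than the dimension, so scalar estimates cannot be transferred by a union bound over a net.

Our main results, Theorems \ref{T1} and \ref{T2}, give the large deviations of \eqref{sum} for all Borel sets, with sharp constants in the exponent. Theorem \ref{T1} assumes nothing beyond \eqref{mom}. Theorem \ref{T2} makes the rate explicit for stretched exponential tails. Its only condition on the weights is the weak law of large numbers, which is also necessary. Theorem \ref{T3} treats a regime in which the weak law fails.

Section \ref{S2} recalls the scalar theorem and related work. The results are stated in Section \ref{S3} and proved in Sections \ref{S4}--\ref{S6}. Section \ref{S7} applies them to random projections and to kernel functions.

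\section{The Case of Scalar Weights}\label{S2}

Let $a(n)=(a_1(n),\dots,a_n(n))$ be non-negative weights with maximum $a_{\max}(n)$. We write $|\cdot|$ for the Euclidean norm. The following condition is used in \cite{GRR}.

\begin{ass}\label{A}
The sequences $\sum_ja_j(n)$ and $na_{\max}(n)$ converge to positive limits $s_1$ and $s$.
\end{ass}

The tail hypothesis of \cite{GRR} implies that $h$ is regularly varying with index $r\in(0,1)$. Under that hypothesis, \eqref{mom} and Assumption \ref{A}, the main theorem there states that
\begin{equation}\label{grr}
\log\P\Big(\sum_ja_j(n)X_j\ge x\Big)\sim-x^r\,h\big(1/a_{\max}(n)\big),\qquad x>0.
\end{equation}
(A non-zero mean $m$ merely shifts $x$ by $s_1m$.) For non-negative variables with $h(u)\sim cu^r$, Aurzada \cite{Aur} allowed infinite sums, and required only that $\sum_ja_j(n)$ converge and $a_{\max}(n)\to0$. For equal weights, Brosset, Klein, Lagnoux and Petit \cite{BKLP}, following \cite{Nag}, expressed the rate at the transition from moderate deviations as the infimal convolution of a Gaussian cost and a jump cost.

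For vectors, the closest results known to us are as follows. Gantert, Prochno and Tuchel \cite{GPT} treat i.i.d.\ stretched exponential vectors in a fixed dimension, where several jumps may be needed. For Gaussian moderate deviations of i.i.d.\ sums in a Banach space, the weak law already appears as a hypothesis in Ledoux \cite{Led}. The inequalities of Adamczak \cite{Ada} and of Lata{\l}a and Strzelecka \cite{LS} hold in any dimension, but contain constant factors that do not give the exact rate in the jump regime. Augeri \cite{Au1}, building on Bordenave and Caputo \cite{BC}, obtains exact rates for functionals of variables with density proportional to $e^{-|u|^r}$, provided that the functional has a deterministic equivalent under shifts.

\section{Main Results}\label{S3}

The weights are always assumed not all zero. Constants $C$ may change from line to line. They may depend on $\nu$ and on auxiliary parameters, but never on $n$.

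Let $G(u):=\P(|X|\ge u)$, and let $H(\gamma)$ be the relative entropy of a probability measure $\gamma$ with respect to $\nu$. For $M\ge1$, call $\gamma$ \emph{$M$-tame} if it has a mean $y$ and
\[
\gamma\big(\{x:|x-y|\ge M(1+u)\}\big)\le G(u)^{1/M}\qquad\text{for all }u\ge0 .
\]
Define
\[
\phi_M(y):=\inf\{H(\gamma):\gamma\text{ is $M$-tame with mean }y\},\qquad
I_M(z):=\inf\Big\{\sum_j\phi_M(y_j):\sum_jy_jv_j=z\Big\}.
\]
Since $\nu$ is tame, $\phi_M(0)=0$. For bounded $X$ and large $M$, $\phi_M$ is Cram\'er's rate function. For heavy tails it is not convex.

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ and symmetric with $\P(|\xi|\ge M(1+u))=G(u)^{1/M}$ for $u\ge0$. By \eqref{mom}, all moments of $\xi$ are finite. Put $\mu_M:=\E\|\sum_j\xi_jv_j\|$. For $B\subset F$, let $B^{+\delta}$ be the set of points whose closed $\delta$-ball meets $B$, and $B^{-\delta}$ the set of points whose closed $\delta$-ball lies in $B$.

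\begin{thm}[Vector Weights, General Tails]\label{T1}
For every $\eps\in(0,1)$ there is $M_0=M_0(\nu,\eps)$ with the following property. For all $M\ge M_0$, all normed spaces $F$, all $n$, all $v_1,\dots,v_n\in F$ and all Borel sets $B\subset F$,
\begin{equation}\label{main}
(1-\eps)\inf_{B^{+\delta}}I_M\ \le\ -\log\P(S\in B)\ \le\ (1+\eps)\inf_{B^{-\delta}}I_M+1,\qquad \delta:=8\mu_M/\eps .
\end{equation}
Moreover, $\mu_M\le C(\nu,M)\,\E\|S\|$ if $F$ is a Hilbert space, or if $F$ is arbitrary and
\begin{equation}\label{dbl}
G(cu)\le G(u)^2\quad\text{for some $c>1$ and all large $u$.}
\end{equation}
\end{thm}

Below, $f$ always ranges over the unit ball of the dual space.

\begin{cor}[Reduction to Half-Spaces]\label{half}
Suppose that \eqref{dbl} holds or that $F$ is a Hilbert space. For every $\eps\in(0,1)$ there is $C=C(\nu,\eps)$ such that
\[
\P\big(\|S\|\ge x+C\,\E\|S\|\big)\le e\,\sup_f\P\big(f(S)\ge x\big)^{1-\eps},\qquad x\ge0.
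\]
\end{cor}

In the tail comparison of \cite{LS}, the level $x$ on the left is multiplied by a constant. Here that constant is one, at the price of the exponent $1-\eps$.

We now specialize to stretched exponential tails. A vector weight has no sign, so both tails matter.

\begin{ass}\label{B}\mbox{}
\begin{enumerate}
\item[(B.1)] $h$ is regularly varying with index $r\in(0,1)$.
\item[(B.2)] $-\log\P(X\le-u)/h(u)\to\kappa\in(0,\infty]$ as $u\to\infty$.
\end{enumerate}
\end{ass}

Assumption \ref{B} implies \eqref{dbl}. The value $\kappa=\infty$ covers variables bounded below, such as centered Weibull variables. Put $\rho(y):=y^r$ for $y\ge0$ and $\rho(y):=\kappa|y|^r$ for $y<0$, and let
\[
\mathcal C(g,y):=\frac{|g|^2}{2\sigma^2}+\sum_j\rho(y_j),\qquad g,y\in\R^n .
\]
For each $n$, let $v_j=v_j(n)$ lie in a normed space $F_n$, let $S_n$ be the sum \eqref{sum}, and set $\tau_n^2:=\sup_f\sum_jf(v_j)^2$. Choose a scale $b_n$ and a speed $\ell_n$ with
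\begin{equation}\label{scale}
b_n\to\infty,\qquad \sup_n\,b_n\max_j\|v_j\|<\infty,\qquad \ell_n:=h(b_n),
\end{equation}
and define
\[
J_n(z):=\inf\Big\{\mathcal C(g,y):\ \sum_j\big(\sqrt{\ell_n}\,g_j+b_ny_j\big)v_j=z\Big\}.
\]

\begin{thm}[Vector Weights, Stretched Exponential Tails]\label{T2}
Suppose that Assumption \ref{B} and \eqref{scale} hold. If $\|S_n\|\to0$ in probability, then for all $\delta,L>0$ and all Borel sets $B_n\subset F_n$,
\begin{equation}\label{ldp}
\Big(L\wedge\inf_{B_n^{+\delta}}J_n\Big)-o(1)\ \le\ L\wedge\frac{-\log\P(S_n\in B_n)}{\ell_n}\ \le\ \Big(L\wedge\inf_{B_n^{-\delta}}J_n\Big)+o(1).
\end{equation}
Conversely, if $\ell_n\tau_n^2$ is bounded and \eqref{ldp} holds for all $\delta$, $L$ and $B_n$, then $\|S_n\|\to0$ in probability.
\end{thm}

Condition \eqref{scale} only selects a speed. Indeed, the weak law gives $\max_j\|v_j\|\le\tau_n\to0$ by Lemma \ref{equiv}, so there is always a choice $b_n\to\infty$ with
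\begin{equation}\label{nat}
\max\big\{b_n\max_j\|v_j\|,\ \sqrt{\ell_n}\,\tau_n\big\}\to1 .
\end{equation}

For $a\in\R^n$ let $a^*:=\max_j\max\{a_j,-\kappa^{-1/r}a_j\}$ and
\[
R(a;x):=\inf_{0\le s\le x}\Big\{\frac{(x-s)^2}{2\sigma^2|a|^2}+h\Big(\frac s{a^*}\Big)\Big\},
\]
with the conventions $0/0=0$ and $h(\infty)=\infty$.

\begin{cor}[Tails of the Norm]\label{norm}
Under Assumption \ref{B}, if $\|S_n\|\to0$ in probability, then for $x>0$
\[
-\log\P(\|S_n\|\ge x)\sim\inf_fR\big(f(v_1),\dots,f(v_n);x\big).
\]
\end{cor}

Levels $x_n$ that depend on $n$ are covered by rescaling the weights. For non-negative scalar weights we have $a^*=a_{\max}$, and (B.2) is not needed.

\begin{cor}[Scalar Weights]\label{scalar}
Assume (B.1). If $a_j(n)\ge0$ and $|a(n)|\to0$, then for $x>0$
\[
-\log\P\Big(\sum_ja_j(n)X_j\ge x\Big)\sim R(a(n);x).
\]
In particular, \eqref{grr} holds if and only if $|a(n)|^2\,h(1/a_{\max}(n))\to0$.
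\end{cor}

The last condition holds whenever $a_{\max}(n)\to0$ and $\sum_ja_j(n)$ is bounded, because $|a|^2\le a_{\max}\sum_ja_j$ and $h(u)=o(u)$. Thus Corollary \ref{scalar} contains the main theorem of \cite{GRR}.

\begin{rem}
Theorem \ref{T1} extends to an almost surely convergent series $S=\lim_NS^{(N)}$. One takes finitely supported $(y_j)$, the supremum of $\mu_M$ over the partial sums, and any $\delta>8\mu_M/\eps$. To see this, apply \eqref{main} to $S^{(N)}$ and use the portmanteau theorem for an open neighborhood of $B$ and for a closed ball inside $B$. The proof of Corollary \ref{scalar} then applies to square-summable weights, which includes the theorem of \cite{Aur}.
\end{rem}

When the weak law fails, the jumps have to be added to a typical value of $S_n$. Following the shift formula of \cite{Au1,BC}, put
\[
\Lambda_n(x):=\inf\Big\{\sum_j\rho(y_j):\ \E\Big\|S_n+b_n\sum_jy_jv_j\Big\|\ge x\Big\}.
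\]

\begin{thm}[Deviations on the Scale of the Mean]\label{T3}
Suppose that Assumption \ref{B} and \eqref{scale} hold, that $\sup_n\E\|S_n\|<\infty$, that $\ell_n\tau_n^2\to0$, and that $\max_j\|X_jv_j\|\to0$ in probability. Then for all $x,\delta,L>0$,
\[
\big(L\wedge\Lambda_n(x-\delta)\big)-o(1)\ \le\ L\wedge\frac{-\log\P(\|S_n\|\ge x)}{\ell_n}\ \le\ \big(L\wedge\Lambda_n(x+\delta)\big)+o(1).
\]
\end{thm}

\begin{rem}
Let $\kappa\ge1$, $F_n=\ell_\infty^n$ and $v_j=e_j/b_n$, where $h(b_n)\sim\log n$. Then $\E\|S_n\|$ is bounded, and $\P(\|S_n\|\ge x)=n^{1-x^r+o(1)}$ for $x>1$. The formulas of Corollary \ref{norm} and Theorem \ref{T3} would both give $n^{-x^r+o(1)}$. Hence the weak law cannot be relaxed to tightness in the former, and the condition on the maximum cannot be dropped from the latter. We have no explicit rate when neither $\E\|S_n\|$ nor $\ell_n\tau_n^2$ tends to zero.
\end{rem}

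\section{Proof of Theorem \ref{T1}}\label{S4}

The lower bound on the probability is a change of measure. For the upper bound we condition on the rare event and reveal the variables one at a time, as in Marton's method \cite{Mar}. Mean-field bounds whose error is controlled by a Gaussian or Rademacher width are known from Eldan \cite{Eld} and Augeri \cite{Au2}. The step that handles heavy tails is Lemma \ref{split}.

\subsection{Convex Order and Entropy}

Write $U\cx T$ if $\E\psi(U)\le\E\psi(T)$ for all convex Lipschitz $\psi$. For centered variables this is equivalent to $\E(U-u)_+\le\E(T-u)_+$ for all $u\in\R$. Independent random signs are denoted by $\epsilon,\epsilon_1,\epsilon_2,\dots$

\begin{lem}[Comparison]\label{comp}
{\rm(i)} If $D$ is centered and $|D|$ is stochastically smaller than $|\xi|$, then $D\cx2\xi$.

{\rm(ii)} Let $(D_j)$ be adapted, and suppose that $D_j\cx T$ conditionally on the past. If $T_j$ are independent copies of $T$, then $\E\|z+\sum_jD_jv_j\|\le\E\|z+\sum_jT_jv_j\|$ for all $z\in F$.
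\end{lem}

\begin{proof}
(i) Let $D'$ be an independent copy of $D$. Then
\[
\E\psi(D)\le\E\psi\big(\epsilon(D-D')\big)\le\E\psi(2\epsilon|D|)\le\E\psi(2\xi).
\]
The last step uses that $\psi(u)+\psi(-u)$ is non-decreasing for $u\ge0$.

(ii) Take $(T_j)$ independent of the filtration, and replace $D_n,D_{n-1},\dots,D_1$ in turn by $T_n,T_{n-1},\dots,T_1$. At each step the norm is a convex function of the variable being replaced.
\end{proof}

We use two standard facts about relative entropy. First, for every event $A$,
\begin{equation}\label{ent}
H(Q|\P)\ge Q(A)\log\big(1/\P(A)\big)-\log2 .
\end{equation}
Second, let $Q=\P(\cdot\,|A)$ for an event $A$ determined by $X_1,\dots,X_n$, and let $\gamma_j$ be the $Q$-conditional law of $X_j$ given $X_1,\dots,X_{j-1}$. The chain rule gives
\begin{equation}\label{chain}
\sum_j\E_QH(\gamma_j)=-\log\P(A).
\end{equation}

\subsection{The Lower Bound}

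Let $z=\sum_jy_jv_j\in B^{-\delta}$, and let $\gamma_j$ be $M$-tame with mean $y_j$. Under $Q=\bigotimes_j\gamma_j$, Lemma \ref{comp} gives $\E_Q\|S-z\|\le2\mu_M$. Hence $Q(S\in B)\ge1-\eps/4$, and \eqref{ent} yields
\[
-\log\P(S\in B)\le\frac{\sum_jH(\gamma_j)+\log2}{1-\eps/4}\le(1+\eps)\sum_jH(\gamma_j)+1 .
\]
Taking infima proves the second inequality in \eqref{main}.

\subsection{The Upper Bound}

\begin{lem}[Splitting into Tame Pieces]\label{split}
For $\eps\in(0,1)$ there is $M_0$ with the following property. Every $\gamma$ with $H(\gamma)<\infty$ admits a countable Borel partition $(A_i)$ of $\R$ such that each $\gamma(\cdot\,|A_i)$ with $\gamma(A_i)>0$ is $M$-tame for all $M\ge M_0$, and
\[
\sum_i\gamma(A_i)\,H\big(\gamma(\cdot\,|A_i)\big)\le(1+\eps/2)\,H(\gamma).
\]
\end{lem}

\begin{proof}
The left side equals $H(\gamma)+\mathcal E$, where $\mathcal E:=\sum_i\gamma(A_i)\log(1/\gamma(A_i))$. So we need $\mathcal E\le\eps H(\gamma)/2$.

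Let $s=\eps/8$. Divide $\R$ into the cell $\Delta_0=[-t,t]$ and unit intervals $\Delta_k$, $k\ge1$, and put $\nu_k=\nu(\Delta_k)$ and $p_k=\gamma(\Delta_k)$. By \eqref{mom}, we can fix $t\ge1$, depending only on $\nu$ and $s$, such that
\begin{equation}\label{cells}
\sum_{k\ge1}\nu_k^{s/2}\le\frac12 .
\end{equation}
In particular $\log(1/\nu_k)\ge1/s$ for $k\ge1$. Set
\[
d:=t+1+\int_0^\infty G(u)^{s/2}\,du,\qquad M_0:=\max\{2d,2/s\}.
\]
Any law carried by a single cell is $M$-tame for $M\ge M_0$. Define
\[
K:=\{k\ge1:p_k>\nu_k^s\},\qquad \beta:=\sum_{k\in K}p_k,\qquad V:=\sum_{k\in K}p_k\log(1/\nu_k).
\]
Then $\beta\le sV$ and $\sum_{k\in K}p_k\log(1/p_k)\le sV$. By Jensen's inequality, $H(\gamma)$ is at least the sum of the non-negative terms $p_k\log(p_k/\nu_k)-p_k+\nu_k$. Keeping only $k\in K$ gives $H(\gamma)\ge(1-2s)V$. Since $3s/(1-2s)\le\eps/2$, it suffices to find a partition into tame pieces with $\mathcal E\le3sV$.

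\emph{Case $\beta>1/2$.} Use the partition into cells. By $p\log(1/p)\le\sqrt p$ and \eqref{cells},
\[
\mathcal E\le e^{-1}+sV+\tfrac12\le sV+2\beta\le3sV.
\]

\emph{Case $\beta\le1/2$.} Use the cells $\Delta_k$ with $k\in K$, together with the union $A$ of all other cells. Then
\[
\mathcal E\le sV+(1-\beta)\log\frac1{1-\beta}\le sV+\beta\le2sV.
\]
It remains to show that $\gamma':=\gamma(\cdot\,|A)$ is tame. For $u\ge t$, a cell that meets $\{|x|\ge u+1\}$ has $k\ge1$ and $\nu_k\le G(u)$. If $k\notin K$, then also $p_k\le\nu_k^s\le G(u)^{s/2}\nu_k^{s/2}$. Since $\gamma(A)\ge1/2$, \eqref{cells} gives
\[
\gamma'(|x|\ge u+1)\le G(u)^{s/2},\qquad u\ge t .
\]
The mean $y$ of $\gamma'$ therefore satisfies $|y|\le d$. If $M\ge M_0$, $u\ge0$ and $|x-y|\ge M(1+u)$, then $|x|\ge u+t+1$. This set has $\gamma'$-measure at most $G(u+t)^{s/2}\le G(u)^{1/M}$.
\end{proof}

Now let $\lambda:=-\log\P(S\in B)<\infty$ and $Q:=\P(\cdot\,|S\in B)$. Apply Lemma \ref{split} to each $\gamma_j$ in \eqref{chain}. The partition is determined by the masses of the cells, so it depends measurably on the past. Condition $\gamma_j$ on the piece that contains $X_j$, and let $Y_j$ and $H_j$ be the mean and the relative entropy of the resulting law. Then
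\[
\phi_M(Y_j)\le H_j,\qquad \E_Q\sum_jH_j\le(1+\eps/2)\lambda .
\]
Given the past, the law of $D_j:=X_j-Y_j$ is a mixture of centered tame laws. Lemma \ref{comp} thus gives $\E_Q\|\sum_jD_jv_j\|\le2\mu_M$. By Markov's inequality,
\[
Q\Big(\sum_jH_j>\frac\lambda{1-\eps}\Big)\le1-\frac\eps2,\qquad Q\Big(\Big\|\sum_jD_jv_j\Big\|>\delta\Big)\le\frac\eps4 .
\]
So there is an outcome at which $S\in B$ and neither event occurs. At this outcome $z=\sum_jY_jv_j$ lies in $B^{+\delta}$, and $I_M(z)\le\lambda/(1-\eps)$. This proves \eqref{main}.

\subsection{The Radius}

By Jensen's inequality and symmetrization,
\begin{equation}\label{sym}
\E|X|\cdot\E\Big\|\sum_j\epsilon_jv_j\Big\|\le\E\Big\|\sum_j\epsilon_j|X_j|v_j\Big\|\le2\,\E\|S\|.
\end{equation}
In a Hilbert space, $\mu_M^2\le\E\xi^2\sum_j\|v_j\|^2$. Kahane's inequality \cite[Ch.~4]{LT} and \eqref{sym} then give $\mu_M\le C\,\E\|S\|$.

Under \eqref{dbl}, choose $k$ with $2^k\ge M$. Then $G(c^ku)^{1/M}\le G(u)$ for large $u$, so $|\xi|$ is stochastically smaller than $C(1+|X|)$. The contraction principle \cite[Ch.~4]{LT} and \eqref{sym} again give $\mu_M\le C\,\E\|S\|$. This completes the proof of Theorem \ref{T1}. \qed

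\begin{proof}[Proof of Corollary \ref{half}]
Use Theorem \ref{T1} with $\eps/2$, and put $\lambda=\inf\{I_M(z):\|z\|\ge x+\delta\}$. Then $\P(\|S\|\ge x+2\delta)\le e^{-(1-\eps/2)\lambda}$. If $\|z\|\ge x+\delta$ and $f(z)=\|z\|$, the $\delta$-ball around $z$ lies in $\{f\ge x\}$. Hence $\sup_f\P(f(S)\ge x)\ge e^{-(1+\eps/2)\lambda-1}$. Combine the two bounds, using $(1-\eps/2)/(1+\eps/2)\ge1-\eps$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

Put $\kappa_0:=\min\{1,\kappa\}$.

\subsection{Preliminaries}

The following facts are consequences of the uniform convergence theorem, the monotone equivalents theorem and Potter's bounds \cite[\S1.5]{BGT}.

\begin{prop}[Regular Variation]\label{rv}
Under (B.1), the following hold as $b\to\infty$.
\begin{enumerate}
\item[(i)] $\log b=o(h(b))$ and $h(b)=o(b)$.
\item[(ii)] For each $L$, $L\wedge(h(bu)/h(b))\to L\wedge u^r$ uniformly in $u\ge0$.
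\item[(iii)] $\sup_{0\le u\le b}u/(1+h(u))\sim b/h(b)$.
\item[(iv)] For $r'\in(r,1)$ and large $b$, $\min\{1,u/b\}^{r'}\le C(1+h(u))/h(b)$ for all $u\ge0$.
\end{enumerate}
\end{prop}

\begin{lem}\label{equiv}
Under \eqref{dbl}, $\tau_n\le C\,\E\|S_n\|$ and $\E\|S_n\|^2\le C(\E\|S_n\|)^2$. Consequently, $\|S_n\|\to0$ in probability if and only if $\E\|S_n\|\to0$.
\end{lem}

\begin{proof}
By the Marcinkiewicz--Zygmund inequalities and \eqref{mom}, the $L^1$ and $L^6$ norms of $\sum_ja_jX_j$ are both comparable to $|a|$. With $\mu=\E\|S_n\|$, this gives $\tau_n\le C\mu$ and $\E f(S_n)^6\le C\mu^6$. Corollary \ref{half} with $\eps=1/2$ then yields $\P(\|S_n\|\ge x+C\mu)\le C(\mu/x)^3$, and so $\E\|S_n\|^2\le C\mu^2$. The last claim follows from the Paley--Zygmund inequality.
\end{proof}

\subsection{The Cost Function}

Fix $M\ge2$ with $G(M-1)\le1/4$, and write $\phi=\phi_M$.

\begin{lem}[Asymptotics of the Cost]\label{cost}\mbox{}
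\begin{enumerate}
\item[(a)] $\phi(y)\sim y^2/(2\sigma^2)$ as $y\to0$, and $\inf_{|y|\ge\alpha}\phi(y)>0$ for every $\alpha>0$.
\item[(b)] Under (B.1), $\liminf_{u\to\infty}\phi(u)/h(u)\ge1$. For fixed $\theta>0$ and $u\to\infty$, there is $w\in[u,(1+\theta)u+1]$ with $\phi(w)\le(1+o(1))h(u)$.
\item[(c)] Under Assumption \ref{B}, $\liminf_{u\to\infty}\phi(-u)/h(u)\ge\kappa$. If $\kappa<\infty$, there is $w$ in the same interval with $\phi(-w)\le(\kappa+o(1))h(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\gamma$ be tame, with mean $y$ and density $q=d\gamma/d\nu$. The elementary inequality $(q-1)^2\le\frac23(q+2)(q\log q-q+1)$ and Cauchy--Schwarz give
\[
y^2=\Big(\int x(q-1)\,d\nu\Big)^2\le\frac23\Big(\int x^2\,d\gamma+2\sigma^2\Big)H(\gamma).
\]
Since $\int x^2d\gamma\le y^2+\E\xi^2$, the second claim follows. If $y\to0$ and $H(\gamma)\to0$, then $\gamma\to\nu$ in total variation, and tameness makes $x^2$ uniformly integrable. So $\int x^2d\gamma\to\sigma^2$, which gives $\phi(y)\ge(1-o(1))y^2/(2\sigma^2)$.

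For the reverse bound, let $\psi(x)=x\ind_{|x|\le t}-\E[X\ind_{|X|\le t}]$ and $q=1+\theta\psi$ with $\theta\to0$. The mean is $y=\theta\,\E[X\psi(X)]$, and $H(\gamma)\sim\theta^2\,\E[\psi(X)^2]/2$. Both expectations tend to $\sigma^2$ as $t\to\infty$. This $\gamma$ is tame once $q\le2$ and $|y|\le1$, because $2G(M-1+u)\le2G(M-1)^{1/2}G(u)^{1/2}\le G(u)^{1/M}$.

(b) A tame law with mean $u$ gives mass $1-o(1)$ to $[(1-\theta)u,\infty)$. By \eqref{ent}, $\phi(u)\ge(1-o(1))h((1-\theta)u)$. Letting $\theta\downarrow0$ proves the first claim.

Next, $\P(u\le X<(1+\theta)u)\ge\frac12e^{-h(u)}$ for large $u$. So some unit interval in $[u,(1+\theta)u+1]$ has mass at least $e^{-h(u)}/(2\lceil\theta u\rceil)$. The law $\nu$ conditioned on this interval is tame, and its relative entropy is at most $h(u)+O(\log u)$. Take $w$ to be its mean.

(c) Apply the same arguments to the lower tail.
\end{proof}

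\begin{lem}[Comparison of Level Sets]\label{level}
Let $L,\eta>0$. Under Assumption \ref{B}, the following hold for all large $b$, with $\ell=h(b)$, for all $n$ and all $\lambda\le L$.
\begin{enumerate}
\item[(i)] If $\sum_j\phi(w_j)\le\lambda\ell$, there are $g,y$ with $\mathcal C(g,y)\le\lambda+\eta$ and $\|w-\sqrt\ell\,g-by\|_1\le\eta b$.
\item[(ii)] If $\mathcal C(g,y)\le\lambda$, there is $w$ with $\sum_j\phi(w_j)\le(\lambda+\eta)\ell$ and $\|w-\sqrt\ell\,g-by\|_1\le\eta b$.
\end{enumerate}
If the given vectors are non-negative, so are the vectors produced, and (B.2) is not needed.
\end{lem}

\begin{proof}
Let $\theta>0$ be small. Choose $\alpha>0$ such that $\phi(w)/(w^2/2\sigma^2)\in[1-\theta,1+\theta]$ for $0<|w|\le\alpha$.

(i) Put $g_j=\ell^{-1/2}w_j\ind_{|w_j|\le\alpha}$ and $y_j=b^{-1}w_j\ind_{|w_j|>\theta b}$. Suppose $|w_j|>\theta b$. Since $\phi(w_j)\le L\ell$, Lemma \ref{cost}(b),(c) and Proposition \ref{rv}(ii) show that $|y_j|$ is bounded, that $y_j>0$ if $\kappa=\infty$, and that $\phi(w_j)\ge(1-\theta)\ell\rho(y_j)$ for large $b$. Hence $\mathcal C(g,y)\le\lambda/(1-\theta)$.

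For $\alpha<|w_j|\le\theta b$ and large $b$, Lemma \ref{cost} and Proposition \ref{rv}(i),(iii) give
\[
\frac{|w_j|}{\phi(w_j)}\le\max\Big\{C_\alpha,\ \frac{2|w_j|}{\kappa_0(1+h(|w_j|))}\Big\}\le\frac{3\theta^{1-r}}{\kappa_0}\,\frac b\ell .
\]
These coordinates therefore have total $\ell_1$ mass at most $3L\theta^{1-r}b/\kappa_0$. Now take $\theta$ small.

(ii) Let $K=\{j:|y_j|>\theta\}$. Then
\begin{equation}\label{sparse}
\#K\le\frac L{\kappa_0\theta^r},\qquad\sum_{j\notin K}|y_j|\le\frac{L\theta^{1-r}}{\kappa_0},\qquad\sum_j|y_j|\le\Big(\frac L{\kappa_0}\Big)^{1/r}.
\end{equation}
For $j\in K$, Lemma \ref{cost}(b),(c) provides $w_j$ with $|w_j-by_j|\le\theta b|y_j|+1$ and $\phi(w_j)\le(1+\theta)\ell\rho(y_j)$. For $j\notin K$, put $w_j=\sqrt\ell\,g_j$ if $\sqrt\ell\,|g_j|\le\alpha$, and $w_j=0$ otherwise. Then $\sum_j\phi(w_j)\le(1+\theta)\lambda\ell$.

The discarded coordinates of $\sqrt\ell\,g$ have $\ell_1$ mass at most $\ell|g|^2/\alpha+\alpha\#K=o(b)$. By \eqref{sparse}, the remaining error is at most $C\theta^{1-r}b+\#K$, with $C$ independent of $\theta$. Again take $\theta$ small.

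For non-negative vectors, only parts (a) and (b) of Lemma \ref{cost} are used, and $\kappa_0$ can be replaced by $1$.
\end{proof}

\subsection{Completion of the Proofs}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\eps\in(0,1/2)$ and a large $M$. By Theorem \ref{T1} and Lemma \ref{equiv}, $\delta_n:=8\mu_M/\eps\to0$. Take $\eta\in(0,1)$ so small that $\eta b_n\max_j\|v_j\|\le\delta/2$ for all $n$. Let $n$ be large, so that $\delta_n\le\delta/2$, and put $\lambda_n=-\ell_n^{-1}\log\P(S_n\in B_n)$.

If $\lambda_n\le L$, Theorem \ref{T1} provides $w$ with $\sum_jw_jv_j\in B_n^{+\delta_n}$ and $\sum_j\phi(w_j)\le\ell_n(\lambda_n/(1-\eps)+\eta)$. Lemma \ref{level}(i) then gives a point of $B_n^{+\delta}$ at which $J_n\le\lambda_n/(1-\eps)+2\eta$.

If $z\in B_n^{-\delta}$ and $J_n(z)\le L$, Lemma \ref{level}(ii) gives a point of $B_n^{-\delta_n}$ at which $I_M\le\ell_n(J_n(z)+2\eta)$. By Theorem \ref{T1}, $\lambda_n\le(1+\eps)(J_n(z)+2\eta)+1/\ell_n$. Letting $n\to\infty$ and then $\eps,\eta\downarrow0$ proves \eqref{ldp}.

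For the converse, $J_n(z)\le\lambda$ implies $\|z\|\le C(\lambda^{1/2}+\lambda^{1/r})$, because $\ell_n\tau_n^2$ and $b_n\max_j\|v_j\|$ are bounded. For $B_n=\{\|z\|\ge2\delta\}$, the infimum on the left of \eqref{ldp} is thus bounded away from zero, and $\P(\|S_n\|\ge2\delta)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{norm}]
Choose $b_n$ as in \eqref{nat}, and let $\Gamma_n(x)=\inf_{\|z\|\ge x}J_n(z)$. Given $f$, put $a_j=f(v_j)$. We have $\sum_ja_jg_j\le|a||g|$ and
\[
\sum_ja_jy_j\le a^*\sum_j\rho(y_j)^{1/r}\le a^*\Big(\sum_j\rho(y_j)\Big)^{1/r}
\]
whenever the cost is finite. These bounds are attained by a multiple of $a$ and by a single jump, respectively. Since $\|z\|=\max_ff(z)$, it follows that
\begin{equation}\label{gam}
\Gamma_n(x)=\inf_f\inf_{0\le s\le x}\Big\{\frac{(x-s)^2}{2\sigma^2\ell_n|a|^2}+\Big(\frac s{b_na^*}\Big)^r\Big\}.
\end{equation}
By \eqref{nat}, $\Gamma_n(x)$ is bounded away from $0$ and $\infty$. Also $\Gamma_n(x)\le\Gamma_n(tx)\le t^2\Gamma_n(x)$ for $t\ge1$. Theorem \ref{T2} with large $L$ and $\delta\downarrow0$ therefore gives $-\log\P(\|S_n\|\ge x)\sim\ell_n\Gamma_n(x)$. By Proposition \ref{rv}(ii), $\ell_n\Gamma_n(x)\sim\inf_fR(a;x)$.
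\end{proof}

\begin{proof}[Proof of Corollary \ref{scalar}]
Here $\mu_M\le C|a(n)|\to0$. For a half-line $B=[x,\infty)$, replacing $w$ by its positive part keeps $\sum_ja_jw_j$ in $B^{\pm\delta}$ and does not increase $\sum_j\phi(w_j)$. The two preceding proofs thus apply with non-negative $w,g,y$ and the single functional $f=\mathrm{id}$. By Lemma \ref{level}, they do not use (B.2). This proves the first claim.

Put $t_n=\sigma^2|a(n)|^2h(1/a_{\max}(n))$. By Proposition \ref{rv}(ii),
\[
\frac{R(a(n);x)}{h(1/a_{\max}(n))}=\min_{0\le s\le x}\Big\{\frac{(x-s)^2}{2t_n}+s^r\Big\}+o(1).
\]
The minimum is non-increasing in $t_n$ and tends to $x^r$ as $t_n\to0$. For each fixed $t_n>0$ it is strictly less than $x^r$, as one sees by taking $s$ slightly below $x$. This proves the second claim.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S6}

Let $\bar h(u)=h(u)$ for $u\ge0$ and $\bar h(u)=-\log\P(X\le u)$ for $u<0$. By Assumption \ref{B}, $1+h(|u|)\le C(1+\bar h(u))$. The variable $e^{-h(X)}$ is stochastically larger than a uniform variable on $[0,1]$, and the same holds for $-X$. Hence, for $0<p<1$ and $u>0$,
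\begin{equation}\label{unif}
\E\big[e^{p\bar h(X)};\pm X\ge u\big]\le\P(\pm X\ge u)^{1-p}/(1-p).
\end{equation}
For $K\subset\{1,\dots,n\}$ write $S_K=\sum_{j\in K}X_jv_j$. By Jensen's inequality, $\E\|z+S_K\|\le\E\|z+S_n\|$.

\subsection{Concentration without Big Jumps}

We need a counterpart of Lemma \ref{split} in which the comparison with $X$, rather than the entropy, is nearly lossless.

\begin{lem}\label{split2}
Let $\eps>0$ and $T=(1+\eps)X-\eps X'$, where $X'$ is an independent copy of $X$. There is $C=C(\nu,\eps)$ such that every $\gamma$ with $H:=H(\gamma)<\infty$ admits a Borel set $A$ with the following property. If $U$ has law $\gamma$ and $Z=U\ind_{U\notin A}$, then
\[
\E[1+h(|U|);U\in A]\le CH,\qquad|\E Z|\le C\sqrt H,\qquad Z-\E Z\cx T.
\]
\end{lem}

\begin{proof}
Let $\beta>0$ be a constant to be chosen below. If $H>\beta$, take $A=\R$. The last two claims are then trivial. The first follows from the entropy inequality $\theta\,\E h(|U|)\le H+\log\E e^{\theta h(|X|)}$, whose right side is finite for small $\theta$ by \eqref{unif}.

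Now let $H\le\beta$. Fix $p\in(0,1/2)$ with $1-p>(1+\eps)^{-r}$. With $q=d\gamma/d\nu$, put $A=\{q>e^{2+p\bar h}\}$ and $\tilde q=q\ind_{A^c}$. On $A$ we have $q\log q-q+1\ge q(1+p\bar h)$, which gives the first claim.

Next, $|\tilde q-1|\le|\sqrt q-1|(1+\sqrt{\tilde q})$ everywhere, and $\int(\sqrt q-1)^2d\nu\le H$. By Cauchy--Schwarz, \eqref{mom} and \eqref{unif}, $\int|x||\tilde q-1|\,d\nu\le C\sqrt H$, with $C$ independent of $\beta$. Therefore $|\E\psi(Z)-\E\psi(X)|\le C\sqrt H$ for every $1$-Lipschitz $\psi$. This proves the second claim, and shows that
\begin{equation}\label{call}
\E(Z-\E Z-u)_+\le\E(X-u)_++2C\sqrt\beta,\qquad u\in\R .
\end{equation}

Take $\beta$ so small that $|\E Z|\le1$. By \eqref{unif},
\[
\P\big(\pm(Z-\E Z)\ge u\big)\le2e^2\,\P(\pm X\ge u-1)^{1-p},\qquad u>1 .
\]
By the choice of $p$, there is $u_0=u_0(\nu,\eps)$ beyond which the upper tail of $Z-\E Z$ is at most that of $(1+\eps)X$. Likewise, its lower tail is at most that of $(1+\eps)X$ if $\kappa<\infty$, and at most that of $-\eps X'$ if $\kappa=\infty$. Both comparison variables are centered and $\cx T$. Integrating the tails gives
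\begin{equation}\label{call2}
\E(Z-\E Z-u)_+\le\E(T-u)_+
\end{equation}
for $|u|\ge u_0$.

Finally, $\E(T-u)_+>\E((1+\eps)X-u)_+\ge\E(X-u)_+$ for every $u$. The first inequality is strict because, given $X$ with $(1+\eps)X>u$, the variable $T-u$ takes both signs. By continuity and \eqref{call}, \eqref{call2} also holds for $|u|\le u_0$ when $\beta$ is small.
\end{proof}

\begin{prop}\label{conc}
Under the hypotheses of Theorem \ref{T3}, for all $\delta,L>0$ there is $\eta>0$ such that, for all large $n$, all $K$ and all $z\in F_n$,
\[
\P\Big(\|z+S_K\|\ge\E\|z+S_K\|+\delta,\ \max_{j\in K}\|X_jv_j\|\le\eta\Big)\le e^{-L\ell_n}.
\]
\end{prop}

\begin{proof}
Suppose the event has larger probability, and let $Q$ be $\P$ conditioned on it. By \eqref{chain}, $\sum_j\E_QH(\gamma_j)\le L\ell_n$. Apply Lemma \ref{split2} to each $\gamma_j$, $j\in K$, obtaining sets $A_j$ defined through the conditional densities. Write $X_j=Y_j+m_j+D_j$, where $Y_j=X_j\ind_{X_j\in A_j}$ and $m_j$ is the conditional mean of $X_j-Y_j$. Lemmas \ref{comp}(ii) and \ref{split2} give, with sums over $K$,
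\begin{gather*}
\E_Q\Big\|z+\sum D_jv_j\Big\|\le\E\|z+S_K\|+2\eps\,\E\|S_n\|,\\
\E_Q\Big\|\sum m_jv_j\Big\|\le\tau_n\,\E_Q\Big(\sum m_j^2\Big)^{1/2}\le C\tau_n\sqrt{L\ell_n}\to0 .
\end{gather*}
Under $Q$, for $\eta\le1$, \eqref{scale} and Proposition \ref{rv}(iv) give
\[
\|X_jv_j\|\le\min\{\eta,C|X_j|/b_n\}\le C\eta^{1-r'}\big(1+h(|X_j|)\big)/\ell_n .
\]
Hence $\E_Q\sum\|Y_jv_j\|\le C\eta^{1-r'}L$. Choosing first $\eps$ and then $\eta$ small, we obtain $\E_Q\|z+S_K\|<\E\|z+S_K\|+\delta$ for large $n$. This contradicts the definition of $Q$.
\end{proof}

\subsection{The Lower Bound}

Let $y$ satisfy $\sum_j\rho(y_j)\le L$ and $\E\|S_n+z\|\ge x+\delta$, where $z=b_n\sum_jy_jv_j$. All estimates below are uniform in such $y$. Let $K=\{j:|y_j|>\theta\}$, and consider the event
\[
A=\{1\le X_j/(b_ny_j)\le1+\theta\ \text{ for all }j\in K\}.
\]
By \eqref{sparse} and Assumption \ref{B}, $\log\P(A)\ge-\ell_n(\sum_j\rho(y_j)+o(1))$. For small $\theta$, \eqref{sparse} also gives $\|S_K-z\|\le\delta/2$ on $A$.

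The variable $N=\|z+S_{K^c}\|$ is independent of $A$. Since $\E\|S_K\|\to0$, we have $\E N\ge x+\delta-o(1)$. By Proposition \ref{conc} and the hypothesis on the maximum, $(N-\E N)_+\to0$ in probability. By Lemma \ref{equiv}, $N-\E N$ is bounded in $L^2$. Thus $\E|N-\E N|=2\E(N-\E N)_+\to0$, and
\[
\P(\|S_n\|\ge x)\ge\P(A)\,\P(N\ge x+\delta/2)=(1-o(1))\P(A).
\]
Taking the infimum over $y$ proves the second inequality of Theorem \ref{T3}.

\subsection{The Upper Bound}

Take $\eta$ from Proposition \ref{conc}. Let $\mathcal K=\{j:\|X_jv_j\|>\eta\}$, $W=\sum_{j\in\mathcal K}\rho(X_j/b_n)$ and $q_j=G(\eta/\|v_j\|)$. Fix $p\in(0,1)$. By \eqref{dbl}, $G(u)^{1-p}\le G(u/C)$ for large $u$. The hypothesis on the maximum and independence therefore give $\sum_jq_j^{1-p}\to0$. By \eqref{unif},
\[
\E\exp\Big(p\sum_{j\in\mathcal K}\bar h(X_j)\Big)\le\prod_j\Big(1+\frac{2q_j^{1-p}}{1-p}\Big)\to1 .
\]
For $j\in\mathcal K$ we have $|X_j|\ge\eta b_n/C$, and hence $\bar h(X_j)\ge p\ell_n(L\wedge\rho(X_j/b_n))$ for large $n$. Markov's inequality yields
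\[
\P\big(W\ge\Lambda_n(x-\delta)\big)\le2\exp\big(-p^2\ell_n(L\wedge\Lambda_n(x-\delta))\big).
\]
Now fix $K$, and fix values of $(X_j)_{j\in K}$ with $\sum_{j\in K}\rho(X_j/b_n)<\Lambda_n(x-\delta)$. Let $z$ be the resulting value of $S_K$. By the definition of $\Lambda_n$, $\E\|z+S_{K^c}\|\le\E\|z+S_n\|<x-\delta$. Applying Proposition \ref{conc} to $K^c$ and summing over $K$ gives
\[
\P\big(\|S_n\|\ge x,\ W<\Lambda_n(x-\delta)\big)\le e^{-L\ell_n}\sum_K\prod_{j\in K}q_j\le2e^{-L\ell_n}.
\]
Adding the two bounds and letting $p\uparrow1$ completes the proof. \qed

\section{Examples}\label{S7}

In both examples, Assumption \ref{B} holds with $\kappa\ge1$.

\subsection{Example 1: Random Projections}

Let $\Pi_n$ be an orthogonal projection of rank $d_n$ in $\R^n$. Put $\alpha_n^2=\max_j(\Pi_n)_{jj}$ and $\mathbf X=(X_1,\dots,X_n)$.

\begin{prop}[Projections of Growing Rank]\label{proj}
If $x_n/\sqrt{d_n}\to\infty$, then
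\[
-\log\P(|\Pi_n\mathbf X|\ge x_n)\sim\inf_{0\le s\le x_n}\Big\{\frac{(x_n-s)^2}{2\sigma^2}+h(s/\alpha_n)\Big\}.
\]
If $d_n\to\infty$ and $h(\sqrt{d_n}/\alpha_n)=o(d_n)$, then for $x>\sigma$
\[
-\log\P\big(|\Pi_n\mathbf X|\ge x\sqrt{d_n}\big)\sim(x^2-\sigma^2)^{r/2}\,h\big(\sqrt{d_n}/\alpha_n\big).
\]
\end{prop}

\begin{proof}
For the first claim take $v_j=\Pi_ne_j/x_n$, so that $\E|S_n|^2=\sigma^2d_n/x_n^2\to0$. Every unit vector $f$ in the range of $\Pi_n$ gives $|a|=1/x_n$, and the largest value of $a^*$ is $\alpha_n/x_n$. Apply Corollary \ref{norm}.

For the second claim take $v_j=\Pi_ne_j/\sqrt{d_n}$ and $b_n=\sqrt{d_n}/\alpha_n$. Then $\tau_n^2=1/d_n$ and $\E|S_n|^2=\sigma^2$. Both $\sum_j\E|X_jv_j|^4$ and $\operatorname{Var}|S_n|^2$ are $O(1/d_n)$. So Theorem \ref{T3} applies, and $\E|S_n+z|=(\sigma^2+|z|^2)^{1/2}+o(1)$ uniformly for bounded $z$. The largest value of $|b_n\sum_jy_jv_j|$ subject to $\sum_j\rho(y_j)\le\lambda$ is $\lambda^{1/r}$. Hence $\Lambda_n(x)\to(x^2-\sigma^2)^{r/2}$.
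\end{proof}

Suppose that the range of $\Pi_n$ is uniformly random and independent of $\mathbf X$, and that $d_n/\log n\to\infty$. By \cite[Lemma 2.2]{DG}, for $\beta>1$,
\[
\P\big((\Pi_n)_{jj}\ge\beta d_n/n\big)\le e^{d_n(1-\beta+\log\beta)/2}.
\]
Together with $\operatorname{tr}\Pi_n=d_n$ and the Borel--Cantelli lemma, this gives $\alpha_n^2\sim d_n/n$ almost surely. Proposition \ref{proj} then provides the quenched rates. The second has speed $h(\sqrt n)$, which can be far below the dimension $d_n$.

\subsection{Example 2: Kernel Functions}

Let $k\ge0$ be a bounded measurable kernel, supported in $[-1,1]$, with integral one. Let $w_n\le1$ be bandwidths with $nw_n\to\infty$. The random part of the kernel regression estimator with design points $j/n$ is
\[
S_n(u)=\frac1{nw_n}\sum_{j=1}^nk\Big(\frac{u-j/n}{w_n}\Big)X_j,\qquad u\in\R .
\]

\begin{prop}[The $L^1$ Error]
If $x_n\sqrt{nw_n}\to\infty$, then
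\[
-\log\P\big(\|S_n\|_{L^1(\R)}\ge x_n\big)\sim\inf_{0\le s\le x_n}\Big\{\frac{n(x_n-s)^2}{2\sigma^2}+h(ns)\Big\}.
\]
In particular, for a fixed level $x>0$ this is asymptotic to $x^rh(n)$, whatever the kernel and the bandwidth.
\end{prop}

\begin{proof}
The function $S_n$ vanishes outside $[-1,2]$, and $\E S_n(u)^2\le C/(nw_n)$. Hence $\E\|S_n\|_{L^1}=o(x_n)$. Each weight $v_j$ has norm $1/n$, so $|f(v_j)|\le1/n$. Integration over $\R$ gives $f(v_j)=1/n$ for all $j$, and thus maximizes both $|a|$ and $a^*$. Apply Corollary \ref{norm} to $S_n/x_n$.
\end{proof}

\end{document}
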